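\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[left=3cm,top=3cm,right=3cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Metric dimension for random graphs: a short proof]{Metric dimension for random graphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bollob\'as, Mitsche and Pra\l{}at determined the metric dimension of $G(n,p)$ to within a factor of $2+o(1)$, and asymptotically in certain ranges, when the expected degree is much larger than $\log^5 n$. We give a short, self-contained proof of their theorem. One argument covers all the ranges of $p$, and it needs only that the expected degree be much larger than $\log^3 n$.
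\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G=(V,E)$ be a connected graph on $n$ vertices. A vertex $v$ \emph{distinguishes} two vertices $x$ and $y$ if $\dist(v,x) \ne \dist(v,y)$. A set $R \subseteq V$ is \emph{resolving} if any two vertices are distinguished by some member of $R$, and the least size of such a set is the \emph{metric dimension} $\beta(G)$. The parameter goes back to Slater~\cite{Sla} and to Harary and Melter~\cite{HM}; see~\cite{TFL} for a survey.

\bigskip

We study $\beta(G)$ for the binomial random graph $G=G(n,p)$, in which each pair of vertices is an edge independently with probability $p=p(n)$. An event holds \emph{asymptotically almost surely} (\emph{a.a.s.}) if its probability tends to $1$ as $n \to \infty$. Logarithms are natural, and $n$ is always assumed to be large.

\bigskip

Frieze, Martin, Moncel, Ruszink\'o and Smyth~\cite{FMMRS} studied identifying codes of $G(n,p)$, which are close relatives of resolving sets when the diameter is two. The metric dimension itself was treated by Bollob\'as, Mitsche and Pra\l{}at~\cite{BMP}, whose result is Theorem~\ref{thm:BMP} below. They obtain the lower bound from three separate theorems, using Suen's inequality, two expansion estimates and the known diameter of $G(n,p)$.

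\'Odor and Thiran~\cite{OT} gave another proof of the lower bound, by a coupling argument. They pointed out the connection with the birthday problem, and the idea of expressing all cases by one formula also appears in their paper. They rely on the expansion properties from~\cite{BMP}, and they split the underlying random matrix problem into a range handled by Suen's inequality and a range handled by counting copies of the likeliest vector. D\'{\i}az, Hartle and Moore~\cite{DHM} found a simple entropy bound that applies almost down to the connectivity threshold. However, it gives neither the constant in part~(i) of Theorem~\ref{thm:BMP} nor the order of magnitude in parts~(ii) and~(iii).

\bigskip

The following notation is used throughout. Let $d=p(n-1)$, let $i \ge 0$ be the largest integer with $d^i=o(n)$, and let $c=d^{i+1}/n$. As in~\cite{BMP}, the meaning is that $d^i=o(n)$ and $c=\Omega(1)$. Thus either $i=0$ and $p=\Theta(1)$, or $i \ge 1$ and $p=o(1)$. Put
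$$
z=\begin{cases} 1-p & \text{if } i=0,\\ e^{-c} & \text{if } i \ge 1,\end{cases}
\qquad q=z^2+(1-z)^2, \qquad \sigma=\frac{d^i}{n}+\frac12 \log \frac1q .
$$

The idea of our proof is as follows. Expose the balls of radius $i$ around a set $R$ of $r$ vertices. Roughly $ne^{-rd^i/n}$ vertices, or more, lie outside all of them, and their vectors of distances to $R$ are essentially independent samples from one distribution. Harris' inequality and the Cauchy--Schwarz inequality show that two samples agree with probability at least about $q^r$, however the balls overlap. A birthday bound, valid for every distribution, then shows that the chance of seeing no repetition is exponentially small in $ne^{-rd^i/n}q^{r/2}=ne^{-\sigma r}$. It is irrelevant whether the repetitions come from one likely vector or from many unlikely ones, and this is why a single argument suffices.

\bigskip

Here is the theorem of~\cite{BMP}.

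\begin{theorem}\label{thm:BMP}
Let $\log^5 n \ll d \le n(1-3\log\log n/\log n)$ and $\eta=\log_n d^i$. A.a.s.\ the graph $G=G(n,p)$ satisfies the following.
\begin{itemize}
\item[(i)] If $c=\Theta(1)$, then $\beta(G)=(1+o(1))\,2\log n/\log(1/q)$.
\item[(ii)] If $c \to \infty$ and $e^c \le (\log n)/(3\log\log n)$, then
$$
\beta(G)=(1+o(1))\frac{2\log n}{\log (1/q)}=(1+o(1))\,e^c\log n \gg \log n .
$$
\item[(iii)] If $e^c>(\log n)/(3\log\log n)$, then
$$
(\eta+o(1))\,\frac{\log n}{d^i/n+e^{-c}} \le \beta(G) \le (1+o(1))\,\frac{\log n}{d^i/n+e^{-c}} .
$$
Hence $\beta(G) \gg \log n$, and $\beta(G)$ has order $e^c\log n$ if $e^{-c}=\Omega(d^i/n)$ and order $n\log n/d^i$ if $e^{-c} \ll d^i/n$.
\end{itemize}
\end{theorem}

In~\cite{BMP} the expression in (i) is also written as $\Theta(\log n)$. This is its order when $p$ is bounded away from $1$; if $p \to 1$, it is asymptotic to $(\log n)/(1-p)$.

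We shall prove the following slightly stronger statement.

\begin{theorem}\label{thm:main}
Let $d \gg \log^3 n$ and $n-d \gg \log n$. Then a.a.s.\ $G=G(n,p)$ satisfies
$$
\frac{\log(\sigma n)-o(\log n)}{\sigma} \le \beta(G) \le (1+o(1))\frac{\log n}{\sigma}.
$$
\end{theorem}

\begin{proof}[Deduction of Theorem~\ref{thm:BMP}]
In cases (i) and (ii) we have $\log(1/q) \ge 2z(1-z)=\Omega(1/\log n)$, while $d^i/n=c/d=o(1/\log n)$. Hence $\sigma \sim \frac12\log(1/q)$ and $\log(\sigma n) \sim \log n$. If $c \to \infty$, then $i \ge 1$ and $\frac12\log(1/q) \sim e^{-c}$. This proves (i) and (ii), and shows that $\sigma \sim d^i/n+e^{-c}$ in case (iii). The bounds in (iii) follow because $\log(\sigma n) \ge \log d^i=\eta\log n$. The orders of magnitude follow because $d^{2i} \ge d^{i+1}=\Omega(n)$, so that $\eta \ge 1/2-o(1)$.
\end{proof}

The exposure of the graph, the argument for the upper bound and the first step of the lower bound are taken from~\cite{BMP}, with the cases merged. The simplification comes from Lemmas~\ref{lem:marginals}, \ref{lem:birthday} and~\ref{lem:collision}. Apart from elementary facts, we use only Chernoff's bound and Harris' inequality.

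\section{Expansion properties}\label{sec:exp}

From now on we assume the hypotheses of Theorem~\ref{thm:main}. All error terms are uniform in the vertices and sets involved. Since $\frac12\log(1/q) \ge \frac12(1-q)=z(1-z)$ and $q \ge 1/2$, we have
\begin{equation}\label{eq:sigma}
1-q \le 2\sigma, \qquad \frac{\log n}{n} \ll \sigma<1, \qquad \text{and} \qquad \sigma=\Omega\Big(\frac cd+e^{-c}\Big) \ \text{ if } i \ge 1 .
\end{equation}
In particular, $\sigma d \to \infty$ if $i \ge 1$. We use Chernoff's bound in the following form (see~\cite[Theorem~2.1]{JLR}): if $Y$ is binomial, $\E Y \le M$ and $0 \le h \le M$, then
\begin{equation}\label{eq:chern}
\Prob(|Y-\E Y| \ge h) \le 2\exp\big(-h^2/(3M)\big).
\end{equation}

Write $S(v,j)$ and $N(v,j)$ for the sphere and the ball of radius $j$ around $v$. For $A \subseteq V$, let $N(A,j)=\bigcup_{v \in A}N(v,j)$ and $N(A,-1)=\emptyset$. To \emph{explore to depth $j$} from $A$ is to reveal, by breadth-first search, the status of all pairs that meet $N(A,j-1)$. This determines the balls of radius at most $j$ around each vertex of $A$. Given the outcome, the remaining pairs are still edges independently with probability $p$.

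Our error terms are
$$
\gamma=\sqrt{\frac{6\log n}{d}} \qquad\text{and}\qquad \delta=i\gamma+\frac{d^i}{n}.
$$
As $i\log d \le \log n$ and $d \gg \log^3 n$, we have $i\gamma\log d=o(1)$ and $\delta=o(1)$.

\begin{lemma}\label{lem:exp}
A.a.s.\ $G(n,p)$ has the following properties.
\begin{itemize}
\item[(i)] $|N(A,j)| \le (1+3\delta)|A|d^j$ for all $A \subseteq V$ and $0 \le j \le i$.
\item[(ii)] $|N(A,i)| \ge (1-17\delta)|A|d^i$ for all $A \subseteq V$ with $|A|d^i \le 2\delta n$.
\item[(iii)] The diameter is at most $i+2$.
\end{itemize}
\end{lemma}

\begin{proof}
If $|A|=a \ge 1$, then $|N(A,1)\setminus A|$ is binomial with mean $(n-a)(1-(1-p)^a)$, which lies between $da(1-2da/n)$ and $da$, and equals $d$ if $a=1$. By~\eqref{eq:chern}, it deviates from its mean by $\gamma da$ or more with probability at most $2n^{-2a}$. Summing over all $A$, we see that a.a.s.\ every degree is within $\gamma d$ of $d$, and
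\begin{equation}\label{eq:step}
|N(A,1)| \ge d|A|\,(1-\gamma-2d|A|/n) \qquad \text{for all } A \subseteq V.
\end{equation}
The degree bound gives $|N(A,j)| \le |A|d^j(1+2\gamma)^j$, and hence (i). For $A$ as in (ii), apply~\eqref{eq:step} to the sets $N(A,j)$, $0 \le j<i$, whose sizes are at most $2|A|d^j$ by (i). We get
$$
\frac{|N(A,i)|}{|A|d^i} \ge \prod_{j=1}^{i}\Big(1-\gamma-\frac{4|A|d^j}{n}\Big) \ge 1-i\gamma-\frac{8|A|d^i}{n} \ge 1-17\delta .
$$

Part (iii) is a standard argument (compare~\cite{DHM}). By the above, a.a.s.\ $|S(v,i)|\,|S(u,1)| \ge d^{i+1}/2$ for all $u,v$. Fix $u$ and $v$, and explore to depth $i$ from $v$ and to depth $1$ from $u$. If the two balls meet, then $\dist(u,v) \le i+1$. Otherwise no pair between $S(v,i)$ and $S(u,1)$ has been revealed, and any edge between these sets gives $\dist(u,v) \le i+2$. The probability that there are at least $d^{i+1}/2$ such pairs and none is an edge is at most $e^{-cd/2}=o(n^{-2})$.
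\end{proof}

Call a graph \emph{good} if it has properties (i)--(iii), and call the outcome of an exploration \emph{admissible} if some good graph produces it.

\bigskip

Both of our bounds use the same exposure. Explore to depth $i$ from a set $R$, and put
$$
D=N(R,i-1), \qquad U=V\setminus N(R,i), \qquad T_v=N(v,i)\setminus D \quad (v \in R).
$$
The \emph{type} of $u \in U$ is the vector in $\{0,1\}^R$ whose $v$-th coordinate is $1$ if and only if $u$ has a neighbour in $T_v$. Since $u$ has no neighbour in $D$, this coordinate is $1$ if $\dist(u,v)=i+1$, and $0$ if $\dist(u,v) \ge i+2$. No pair between $U$ and the sets $T_v$ has been revealed. Therefore, given the outcome of the exploration, \emph{the types of the vertices of $U$ are independent and identically distributed}, and the $v$-th coordinate is $0$ with probability
$$
z_v=(1-p)^{|T_v|}.
$$

If $i=0$, then $T_v=\{v\}$ and $z_v=z$. If $i \ge 1$, we shall use the estimate
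\begin{equation}\label{eq:z}
(1-p)^t=z+o(\sigma) \qquad \text{whenever } t=(1+O(\delta))d^i .
\end{equation}
To check it, note that $p=O(\delta)$, so the left side is $e^{-(1+O(\delta))c}$. If $c \le 2\log d$, then $c\delta \le 2i\gamma\log d+c^2/d=o(1)$, so the left side is $(1+o(1))z$, and $z=O(\sigma)$ by~\eqref{eq:sigma}. If $c>2\log d$, then the left side and $z$ are both $o(1/d)=o(\sigma)$.

When $R$ is large, $D$ may swallow some of the balls $N(v,i)$ entirely. The next lemma says that the total effect of this is negligible.

\begin{lemma}\label{lem:marginals}
If $G$ is good and $|R| \le (\log n)/\sigma$, then $\sum_{v \in R}|z_v-z|=o(\log n)$.
\end{lemma}

\begin{proof}
We may assume that $i \ge 1$. Since $\sigma \ge d^i/n$, Lemma~\ref{lem:exp}(i) gives
\begin{equation}\label{eq:D}
|D| \le (1+3\delta)|R|d^{i-1} \le \frac{2n\log n}{d}<\delta^2n .
\end{equation}
Let $t=(1-18\delta)d^i$, $k=\lceil \delta n/d^i \rceil$ and $A=\{v \in R : |T_v|<t\}$. If $B \subseteq A$ and $|B| \le k$, then $|B|d^i \le 2\delta n$, so by Lemma~\ref{lem:exp}(ii),
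$$
|D| \ge |N(B,i)|-\sum_{v \in B}|T_v| \ge \delta d^i|B|+\sum_{v \in B}(t-|T_v|).
$$
By~\eqref{eq:D}, this rules out $|B|=k$. Hence $|A|<k$, and taking $B=A$ gives $\sum_{v \in A}(t-|T_v|) \le |D|$.

By convexity, $(1-p)^s \le (1-p)^t+(t-s)/t$ for $0 \le s \le t$. Together with Lemma~\ref{lem:exp}(i), this shows that for every $v \in R$,
$$
(1-p)^{(1+3\delta)d^i} \le z_v \le (1-p)^t+\frac{\max\{t-|T_v|,0\}}{t}.
$$
Thus, by~\eqref{eq:z} and~\eqref{eq:D}, $\sum_{v \in R}|z_v-z| \le o(\sigma|R|)+|D|/t=o(\sigma|R|)+O(|R|/d)$. This is $o(\log n)$, as $\sigma d \to \infty$.
\end{proof}

\section{Upper bound}\label{sec:upper}

Following~\cite{BMP}, we count the vertices that distinguish a given pair, and then choose a resolving set at random.

\begin{theorem}\label{thm:upper}
For every fixed $\eps>0$, a.a.s.\ $\beta(G) \le \lceil (1+\eps)(\log n)/\sigma \rceil$.
\end{theorem}

\begin{proof}
Fix distinct vertices $x,y$, explore to depth $i$ from $R=\{x,y\}$, and suppose that the outcome is admissible. Every vertex of $N(x,i) \mathbin{\triangle} N(y,i)$ distinguishes $x$ and $y$. By Lemma~\ref{lem:exp}, the number of these vertices is
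$$
2|N(R,i)|-|N(x,i)|-|N(y,i)|=(2+O(\delta))d^i=2d^i+o(\sigma n).
$$
The pair is also distinguished by every vertex of $U$ whose type has two different coordinates. For each vertex of $U$, this happens independently with probability
$$
(1-p)^{|T_x|}+(1-p)^{|T_y|}-2(1-p)^{|T_x \cup T_y|}=2z-2z^2+o(\sigma)=1-q+o(\sigma).
$$
Here the case $i=0$ is immediate. For $i \ge 1$ we used~\eqref{eq:z}: since $|D|=O(d^{i-1})=O(\delta d^i)$, each of $|T_x|$, $|T_y|$ and $\frac12|T_x \cup T_y|$ is $(1+O(\delta))d^i$.

As $|U|=(1-o(1))n$, the number of such vertices of $U$ is binomial with mean $(1-q)n+o(\sigma n) \le 3\sigma n$. By~\eqref{eq:chern}, it is within $6\sqrt{\sigma n\log n}=o(\sigma n)$ of its mean with probability at least $1-2n^{-4}$. By Lemma~\ref{lem:exp} and the union bound, a.a.s.\ for every pair $x,y$ the proportion of vertices that fail to distinguish it is at most
$$
q-2d^i/n+o(\sigma) \le qe^{-2d^i/n}+o(\sigma)=e^{-(2+o(1))\sigma}.
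$$

In a graph with this property, pick $\lceil (1+\eps)(\log n)/\sigma \rceil$ vertices independently and uniformly. A given pair is left undistinguished with probability at most $n^{-2}$, so some choice is a resolving set.
\end{proof}

\section{Lower bound}\label{sec:lower}

We need two lemmas that have nothing to do with graphs. For a function $f$ on a finite set, write $\|f\|=(\sum_x f(x)^2)^{1/2}$. The first lemma is a birthday bound. It is proved by Poissonization, a classical device for this problem (see, for example,~\cite{CP}).

\begin{lemma}\label{lem:birthday}
Let $\pi$ be a probability distribution on a finite set. The probability $P$ that $m$ independent samples from $\pi$ are all different is at most $4\exp(-m\|\pi\|/4)$.
\end{lemma}

\begin{proof}
Take instead a Poisson number of samples, with mean $m/2$. By Markov's inequality this number is at most $m$ with probability at least $1/2$, so the samples are all different with probability at least $P/2$. On the other hand, the numbers of occurrences of the values $x$ are now independent Poisson variables with means $\lambda_x=m\pi(x)/2$. Let $\lambda=m\|\pi\|/2$, so that $\sum_x\lambda_x^2=\lambda^2$ and $\lambda_x \le \lambda$. Since
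$$
\lambda_x-\log(1+\lambda_x)=\int_0^{\lambda_x}\frac{s}{1+s}\,ds \ge \frac{\lambda_x^2}{2(1+\lambda)},
$$
we get
\[
\frac P2 \le \prod_x(1+\lambda_x)e^{-\lambda_x} \le \exp\Big(-\frac{\lambda^2}{2(1+\lambda)}\Big) \le e^{(1-\lambda)/2} \le 2e^{-\lambda/2}. \qedhere
\]
\end{proof}

The second lemma bounds $\|\pi\|$ for the distribution of a type. Let $Y$ be a random subset of a finite set, with elements included independently. Harris' inequality~\cite{Har} states that if $g_1,\dots,g_r$ are non-negative functions of $Y$, all increasing or all decreasing, then $\E\prod_j g_j \ge \prod_j\E g_j$. Positive correlation is used in~\cite{BMP} to bound the probability of one particular vector; we apply it to a weighted sum over all vectors.

\begin{lemma}\label{lem:collision}
Let $X_1,\dots,X_r$ be increasing $\{0,1\}$-valued functions of $Y$, let $z_v=\Prob(X_v=0)$, and let $\pi$ be the distribution of $X=(X_1,\dots,X_r)$. Put $Q(s)=s^2+(1-s)^2$. Then, for every $z \in [0,1]$,
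$$
\|\pi\| \ge Q(z)^{r/2}\exp\Big(-\sum_{v=1}^r|z_v-z|\Big).
$$
\end{lemma}

\begin{proof}
Let $y_v=\min\{z_v,1/2\}$ if $z \le 1/2$, and $y_v=\max\{z_v,1/2\}$ if $z>1/2$. In either case $|y_v-z| \le |z_v-z|$. Define $f_v(0)=y_v$, $f_v(1)=1-y_v$, and $f(x)=\prod_v f_v(x_v)$ for $x \in \{0,1\}^r$. Then $\|f\|^2=\prod_v Q(y_v)$. Also $\E f_v(X_v)=Q(y_v)$, because $y_v$ is either $z_v$ or $1/2$. The functions $f_v$ are all increasing or all decreasing, so by the inequalities of Cauchy--Schwarz and Harris,
$$
\|\pi\|\,\|f\| \ge \E f(X) \ge \prod_v\E f_v(X_v)=\|f\|^2 .
$$
Thus $\|\pi\| \ge \prod_v Q(y_v)^{1/2}$. Finally, the derivative of $\frac12\log Q(s)$ is $2w/(1+w^2) \in [-1,1]$, where $w=2s-1$. Hence $Q(y_v)^{1/2} \ge Q(z)^{1/2}e^{-|y_v-z|}$, and the lemma follows.
\end{proof}

\begin{theorem}\label{thm:lower}
For every fixed $\eps>0$, a.a.s.\ $\beta(G)>(\log(\sigma n)-\eps\log n)/\sigma$.
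\end{theorem}

\begin{proof}
Let $r=\lfloor(\log(\sigma n)-\eps\log n)/\sigma\rfloor$. We may assume that $r \ge 1$, and by~\eqref{eq:sigma} we have $r \le (\log n)/\sigma=o(n)$. Supersets of resolving sets are resolving, so it suffices to show that a.a.s.\ no set of size $r$ is resolving. Put
$$
m=n^{1-\eps/3}e^{-rd^i/n} \qquad\text{and}\qquad L=m\,q^{r/2}\,n^{-\eps/3}=n^{1-2\eps/3}e^{-\sigma r},
$$
so that $m \ge L \ge n^{\eps/3}/\sigma$. Fix $R$ with $|R|=r$. We bound the probability that $G$ is good and $R$ is resolving in two steps.

\emph{Step 1: $U$ is large.} If $i=0$, then $|U|=n-r \ge m$. If $i \ge 1$, explore to depth $i-1$ from $R$, which determines $D$. If the outcome is admissible, then $|D| \le (1+o(1))rd^{i-1}=o(n)$ by~\eqref{eq:D}. Each vertex outside $D$ belongs to $U$ independently, with probability
$$
(1-p)^{|D\setminus N(R,i-2)|} \ge e^{-(1+o(1))rd^i/n} \ge n^{-o(1)}e^{-rd^i/n},
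$$
where we used $rd^i/n \le r\sigma \le \log n$. So $|U|$ is binomial with mean at least $2m$, and by~\eqref{eq:chern} the probability that $|U|<m$ is at most $2e^{-m/6}$.

\emph{Step 2: two vertices of $U$ have the same type.} Explore to depth $i$, and suppose that the outcome is admissible and $|U| \ge m$. The types are independent samples from one distribution $\pi$, and the coordinates of the type of $u$ are increasing functions of the set of neighbours of $u$ in $\bigcup_{v \in R}T_v$. By Lemmas~\ref{lem:marginals} and~\ref{lem:collision}, $\|\pi\| \ge q^{r/2}n^{-o(1)}$, and so $|U|\,\|\pi\| \ge L$. By Lemma~\ref{lem:birthday}, the types are all different with probability at most $4e^{-L/4}$.

If $G$ is good, then every distance between $U$ and $R$ is $i+1$ or $i+2$, so no member of $R$ distinguishes two vertices of the same type. Hence the probability that $G$ is good and $R$ is resolving is at most $2e^{-m/6}+4e^{-L/4} \le 6e^{-L/6}$. The number of choices for $R$ is at most $n^r \le \exp((\log^2 n)/\sigma)=e^{o(L)}$, and $L \to \infty$. The union bound and Lemma~\ref{lem:exp} complete the proof.
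\end{proof}

Letting $\eps$ tend to zero slowly in Theorems~\ref{thm:upper} and~\ref{thm:lower} gives Theorem~\ref{thm:main}.

\begin{remark}
Lemma~\ref{lem:marginals} also takes care of a point that is overlooked in the proof of \cite[Theorem~4.4]{BMP}. That proof seeks two vertices at distance exactly $i+1$ from every member of $R$. No such vertex exists if $R$ contains a vertex together with all its neighbours, and sets of the relevant size can do so: for $d=(\frac12 n\log n)^{1/3}$ one has $i=2$, $c=\frac12\log n$ and $|R| \sim 4d/3$. The argument above does not prescribe the common distance vector, so such sets need no special treatment.
\end{remark}

\end{document}
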